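\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\CT}{{\rm CT}}

\begin{document}

\title[Monodromy of the Hasse-Witt matrix]{$A$-hypergeometric series and the monodromy of the Hasse-Witt matrix of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We strengthen the generic invertibility of the Hasse-Witt matrix of a projective hypersurface by computing the $p$-adic monodromy group of the $g$ unit roots.  For the family of all hypersurfaces of degree $d$ in ${\mathbb P}^n$, $d>n\geq 2$, this group is $\GL_g(\Z_p)$, unless $p=2$ and $d-n$ is odd, when it has index $2^g-1$.  For $d\geq 2n+4$ we compute it for every generically smooth family covered by the invertibility theorem of Adolphson and Sperber.
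\end{abstract}
\maketitle

\section{Introduction}

A hypersurface of degree $d$ in ${\mathbb P}^n$ over a finite field of characteristic $p$ has a Hasse-Witt matrix of size $g=\binom{d-1}{n}$.  This matrix computes the nontrivial factor of the zeta function mod $p$, a polynomial $1+c_1t+\cdots+c_gt^g$, and it is invertible exactly when $c_g\neq 0$.  Generic invertibility goes back to Miller~\cite{M} and Koblitz~\cite{Ko}, and Illusie~\cite{Il} proved that a general complete intersection is ordinary.  Adolphson and Sperber~\cite{AS} proved generic invertibility for every family whose monomials include all those divisible by $x_0\cdots x_n$.  They later expressed the $g$ unit roots in terms of $A$-hypergeometric series~\cite{AS2}; see also Beukers and Vlasenko~\cite{BV}.  In this paper we pass from the nonvanishing of $c_g$ to the joint distribution of all the coefficients of the unit-root factor, modulo every power of $p$, by computing the monodromy group of the unit roots.

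For the family of all hypersurfaces with $d>n\geq 2$, the group is $\GL_g(\Z_p)$, except that for $p=2$ and $d-n$ odd it is the stabilizer of a nonzero vector mod $2$.  Apart from this exception, every polynomial with $c_g\neq 0$ therefore comes from a smooth hypersurface over every large enough field.  For the sparser families of \cite{AS}, assumed generically smooth and of degree at least $2n+4$, the group is an explicit congruence subgroup.

Theorems of this kind were proved by Igusa~\cite{Ig} for elliptic curves, by Faltings and Chai~\cite{FC} and Ekedahl~\cite{E} for abelian varieties and for the generic curve of genus $g$, and by Achter and Pries~\cite{AP} for $p$-rank strata of curves.  Among hypersurfaces, these results concern plane cubics and quartics.  D'Addezio's parabolicity theorem~\cite{D} gives access to the Zariski closure of such groups, but the Zariski closure does not determine the reduction mod $p$.  For plane curves, the exception at $p=2$ reflects a $2$-torsion point found by Cais, Ellenberg, and Zureick-Brown~\cite[Theorem~4.2]{CEZ} and studied further by Castryck, Streng, and Testa~\cite{CST}.  Our result shows that there is no other constraint on the family of all plane curves.

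Section 2 contains the theorem and its reduction to four propositions.  In Section~3 we obtain reflections from degenerations of the Newton polytope and treat the determinant.  In Section 4 we study the group generated by the reflections.  Section~5 derives the upper bound from identities among $A$-hypergeometric series and finds the Galois group of these series mod $p$.  The plan of producing integer matrices at a cusp is in the spirit of \cite[Chapter~V]{FC}, and the use of Frobenius elements for the determinant follows Ribet~\cite{R}.  Subdivisions of the Newton polygon were applied to complex monodromy by Cr\'etois and Lang~\cite{CL}.

\section{The monodromy group}

Fix integers $n\geq 2$ and $d\geq n+1$ and a prime $p$.  Let $A\subseteq{\mathbb N}^{n+1}$ be a set of vectors $a=(a_0,\dots,a_n)$ of degree $\sum_i a_i=d$, and put
\begin{equation}
f_\Lambda(x)=\sum_{a\in A}\Lambda_ax^a.
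\end{equation}
Let $U$ be the set of all vectors of degree $d$ whose coordinates are positive integers, so that $|U|=g$.  As in \cite{AS}, our standing hypothesis is that $U\subseteq A$.  All matrices are indexed by $U$, and a bar denotes reduction mod $p$.

Let $H_{uv}(\Lambda)$ be the coefficient of $x^{pu-v}$ in $f_\Lambda^{p-1}$.  For $\lambda\in\F_q^A$, $q=p^r$, the hypersurface $X_\lambda$ with equation $f_\lambda=0$ has Hasse-Witt matrix $\bar H(\lambda)$.  When this matrix is invertible, the function
\[ P_\lambda(t)=\big(Z(X_\lambda/\F_q,t)(1-t)(1-qt)\cdots(1-q^{n-1}t)\big)^{(-1)^n} \]
has exactly $g$ reciprocal zeros $\pi_1,\dots,\pi_g$ that are $p$-adic units, and we put $R_\lambda(t)=\prod_j(1-\pi_jt)$.  By \cite[Proposition~1.3]{AS2},
\[ P_\lambda(t)\equiv R_\lambda(t)\equiv\det\big(I-t\bar H(\lambda^{p^{r-1}})\cdots\bar H(\lambda^p)\bar H(\lambda)\big)\pmod p. \]

We need some constructions from \cite{AS,AS2}.  For $u\in U$ let
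\[ L_u=\bigg\{l\in\Z^A\ \Big|\ \text{$\sum_a l_aa=0$ and $l_a\geq 0$ for $a\neq u$}\bigg\}, \]
and let $E$ be the monoid of lattice points in the real cone generated by all the $L_u$.  The linear form $\sum_a l_a|a|^2$ equals $\sum_{a\neq u}l_a|a-u|^2$ on $L_u$, so it is positive on $E\setminus\{0\}$.  Hence the formal series with exponents in $E$ form a ring $\Z[[E]]$.  The Laurent polynomial $B_{uv}=\Lambda_u^{-p}\Lambda_vH_{uv}$ has exponents in $L_u$, and the matrix $B$ has constant term $I$.  Thus $D=\det B$ has constant term $1$, which is the generic invertibility theorem of~\cite{AS}.

Write $\CT_u$ for the constant term in $x$ after $1/f_\Lambda$ has been expanded as a geometric series with leading term $(\Lambda_ux^u)^{-1}$.  For $u\in U$ and $a\in A$ put
\begin{equation}\label{F}
F_{ua}(\Lambda)=\CT_u\big(\Lambda_ax^a/f_\Lambda\big).
\end{equation}
This series has integer coefficients and exponents in $L_u$.  The matrix $F=[F_{uv}]_{u,v\in U}$ is the matrix of $A$-hypergeometric series of \cite{AS2}.  Its constant term is $I$, so
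\[ \cF(\Lambda)=F(\Lambda^p)^{-1}F(\Lambda) \]
has entries in $\Z[[E]]$.  One has $\bar\cF=\bar B$ (see Lemma~\ref{modp}).  Let $S\subseteq{\mathbb A}^A_{\F_p}$ be the open set where $\det\bar H\cdot\prod_{u\in U}\Lambda_u\neq 0$.

\begin{proposition}[{\cite[Theorem~2.11]{AS2}}]\label{AS2}
For every $m\geq 1$ there is a $k$ such that the entries of $D^k\cF$ are congruent mod $p^m$ to elements of $\Z[E]$.  In particular, $\cF$ can be evaluated at the Teichm\"uller lifting $\hat\lambda$ of any $\lambda\in S(\F_q)$, and
\[ R_\lambda(t)=\det\big(I-t\cF(\hat\lambda^{p^{r-1}})\cdots\cF(\hat\lambda^p)\cF(\hat\lambda)\big). \]
\end{proposition}

In \cite{AS2} the set $A$ consists of all vectors of degree $d$.  The general case follows by setting the superfluous $\Lambda_a$ equal to $0$, since they occur only with nonnegative exponents.

We now define the monodromy group in the usual way (compare \cite[Section~4.1]{Ka}).  Let $Y={\rm Spec}\,\F_p[E][1/\bar D]$.  This is an open subset of a normal toric variety, and it contains the point $o$ at which all $\Lambda^l$, $l\in E\setminus\{0\}$, vanish.  Let $W_m$ denote Witt vectors of length $m$, with Frobenius $\sigma$.  Let $\tau:\Z[E][1/D]\to W_m(\F_p[Y])$ be the ring homomorphism that sends each monomial to its Teichm\"uller representative.  By Proposition~\ref{AS2}, $\tau(\cF)$ is a well-defined invertible matrix.  Let $Y_m\to Y$ be the scheme of solutions $T\in\GL_g(W_m)$ of
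\begin{equation}\label{Lang}
T=\sigma(T)\,\tau(\cF).
\end{equation}
It is a pullback of the Lang isogeny of $\GL_g(W_m)$, hence a finite \'etale torsor under left multiplication by $\GL_g(\Z/p^m)$.  For $m=1$, Equation~\eqref{Lang} reads $T=T^{(p)}\bar B$ and involves only the Hasse-Witt matrix.

The fiber of $Y_m$ over $o$ is $\GL_g(\Z/p^m)$.  Let $Y_m^0$ be the connected component containing $(o,I)$.  It is normal and has a rational point, so it is geometrically irreducible.  It is a Galois cover of $Y$ with group
\[ G_m=\{\gamma\in\GL_g(\Z/p^m)\mid (o,\gamma)\in Y_m^0\}. \]
Put $G=\varprojlim G_m$, a closed subgroup of $\GL_g(\Z_p)$ that maps onto each $G_m$.

The group generated by $E$ is a direct summand of $\Z^A$.  So, on dense open subsets, the natural map $S\to Y$ is the projection of a product with a torus, and the pullback of $Y_m^0$ to $S$ is still geometrically irreducible.  Thus $G$ is both the arithmetic and the geometric monodromy group over $S$.  If $\lambda\in S(\F_q)$ and $T\in\varprojlim Y_m^0(\bar\F_p)$ lies over the image of $\lambda$, the Frobenius element is $\gamma_\lambda=T\sigma^r(T)^{-1}\in G$.  Iterating \eqref{Lang} gives $T^{-1}\gamma_\lambda T=\cF(\hat\lambda^{p^{r-1}})\cdots\cF(\hat\lambda)$, so
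\begin{equation}\label{Frob}
R_\lambda(t)=\det(I-t\gamma_\lambda).
\end{equation}

To describe $G$, consider the functions $\phi:\Z^{n+1}\to\Q_p/\Z_p$ of the form
\begin{equation}\label{phi}
\phi(a)=c+\sum_{i=0}^n c_ia_i+\theta(a),
\end{equation}
where $c,c_i\in\Q_p/\Z_p$, $2\theta=0$, and $\theta(a)$ depends only on $a$ mod $2$.  (For odd $p$ one has $\theta=0$.)  Let $\Phi$ be the group of restrictions to $U$ of those functions \eqref{phi} that vanish on $A\setminus U$.  We regard its elements as column vectors and put
\[ K=\{\gamma\in\GL_g(\Z_p)\mid \text{$\gamma\phi=\phi$ for all $\phi\in\Phi$}\}. \]
Let $\chi\in\Z^U$ be the indicator function of the points all of whose coordinates are odd.  It is nonzero exactly when $d-n$ is odd.

\begin{theorem}\label{main}
One has $G\subseteq K$.  Equality holds in each of the following cases:

{\rm (a)} $A$ contains every vector of degree $d$ in ${\mathbb N}^{n+1}$ with at most one zero coordinate;

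{\rm (b)} $d\geq 2n+4$ and some member of the family $f_\Lambda=0$, over some field, is smooth.

\noindent In case {\rm (a)}, $G=\GL_g(\Z_p)$ unless $p=2$ and $d-n$ is odd, and then
\[ G=\{\gamma\in\GL_g(\Z_2)\mid\gamma\chi\equiv\chi\bmod 2\}. \]
\end{theorem}

For example, suppose that $d\geq 2n+4$ and that $A$ consists of $U$ and the exponents of $x_0^d,\dots,x_n^d$.  Then $G=\GL_g(\Z_p)$ if and only if $p\nmid 2d$.

\begin{corollary}\label{equi}
Assume {\rm (a)} or {\rm (b)}, and let $R(t)=1+c_1t+\cdots+c_gt^g\in(\Z/p^m)[t]$ with $c_g$ a unit.  As $q$ runs through the powers of $p$, the proportion of $\lambda\in\F_q^A$ for which $\bar H(\lambda)$ is invertible and $R_\lambda\equiv R\pmod{p^m}$ equals
\[ \mu\{\gamma\in K\mid\det(I-t\gamma)\equiv R\bmod p^m\}+O(q^{-1/2}), \]
where $\mu$ is the Haar measure of mass $1$ on $K$.  In particular, for all large $q$ there is a smooth hypersurface of degree $d$ in ${\mathbb P}^n_{\F_q}$ with $R_\lambda\equiv R\pmod{p^m}$, unless $p=2$ and both $d-n$ and $R(1)$ are odd.
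\end{corollary}

\begin{proof}
The first assertion follows from \eqref{Frob} and the Chebotarev theorem \cite[Theorem~9.7.13]{KS} for the pullback of $Y_m^0$ to $S$.  For the second, take all monomials, so that the singular members have proportion $O(1/q)$.  There is a companion matrix $\gamma\in\GL_g(\Z_p)$ with $\det(I-t\gamma)\equiv R$.  If $p=2$ and $R(1)$ is even, it fixes a nonzero vector mod~$2$.  So in the cases not excluded, a conjugate of $\gamma$ lies in $K$.
\end{proof}

Let $e_u$ and $e_u^*$, $u\in U$, be the standard column and row vectors, and put $e_a^*=0$ for $a\notin U$.  A {\it segment\/} is a triple $(u-\alpha,u,u+\alpha)$ of points of $A$ such that $u\in U$ and $\alpha$ is a primitive lattice vector.  We call $u$ its {\it center\/} and $u\pm\alpha$ its {\it ends}.  To a segment we attach the row vector and the matrix
\begin{equation}\label{refl}
\delta=e^*_{u-\alpha}-2e^*_u+e^*_{u+\alpha},\qquad s=I+e_u\delta.
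\end{equation}
Since $\delta e_u=-2$, the matrix $s$ is a reflection.  It does not depend on $p$.  The theorem rests on four statements.

\begin{proposition}\label{P1}
The reflection attached to any segment lies in $G$.
\end{proposition}

\begin{proposition}\label{P2}
In cases {\rm (a)} and {\rm (b)}, $\det G=\Z_p^\times$.
\end{proposition}

\begin{proposition}\label{P3}
In cases {\rm (a)} and {\rm (b)}, the closed subgroup $\Gamma\subseteq\GL_g(\Z_p)$ generated by these reflections contains $K\cap\SL_g(\Z_p)$.  In case {\rm (a)}, $\Phi=\{c\chi\mid 2c=0\}$.
\end{proposition}

\begin{proposition}\label{P4}
The group $G$ is contained in $K$.
\end{proposition}

Granting these, we have $K\cap\SL_g(\Z_p)\subseteq G\subseteq K$ and $\det G=\Z_p^\times$ in cases (a) and (b).  This forces $G=K$, and the last assertion of Theorem~\ref{main} follows from the description of~$\Phi$.

\section{Degenerations}

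Let $\epsilon_0,\dots,\epsilon_n$ be the standard basis of $\Z^{n+1}$ and let $M\subseteq\Z^{n+1}$ be the lattice of vectors of degree $0$.  Fix $u\in U$ and a positive definite quadratic form $Q$ on $M\otimes{\mathbb R}$.  Let $\nu$ be the minimum of $Q$ on $M\setminus\{0\}$ and let $\Sigma$ be the set where it is attained.  Let $E'$ be the set of $l\in L_u$ supported on $\{u\}\cup(u+\Sigma)$.  For $h\in\Z[[E]]$, let $h'$ be the sum of the terms of $h$ with exponents in $E'$.

\begin{lemma}\label{face}
The map $h\mapsto h'$ is a ring homomorphism that commutes with $\Lambda\mapsto\Lambda^p$.  The matrices $B'$ and $F'$ agree with $I$ outside row $u$.
\end{lemma}

\begin{proof}
Put $\omega(l)=\sum_a l_a\max\{Q(a-u),\nu\}$.  If $v\neq u$ and $0\neq l\in L_v$, then
\[ \omega(l)\geq\sum_{a\neq v}l_a\big(Q(a-u)-Q(v-u)\big)=\sum_{a\neq v}l_aQ(a-v)>0. \]
If $l\in L_u$, then $\omega(l)=\sum_{a\neq u}l_a(Q(a-u)-\nu)\geq 0$, with equality exactly for $l\in E'$.  So $\omega\geq 0$ on $E$, the face $\omega=0$ is $E'$, and $E'\cap L_v=\{0\}$ for $v\neq u$.  Both assertions follow.
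\end{proof}

In particular, $Y'={\rm Spec}\,\F_p[E'][1/\bar D']$ is a closed subvariety of $Y$ through $o$, and over it the cover $Y_m$ is given by \eqref{Lang} with $\cF'$ in place of $\cF$.

\begin{proof}[Proof of Proposition $\ref{P1}$]
Given a segment, extend $\alpha$ to a basis of $M$ and take $Q=\xi_1^2+2\xi_2^2+\cdots+2\xi_n^2$ in the corresponding coordinates.  Then $\Sigma=\{\pm\alpha\}$ and $\Z[E']=\Z[z]$, where $z=\Lambda_{u-\alpha}\Lambda_{u+\alpha}/\Lambda_u^2$.  Let $y\in z\Z[[z]]$ be the solution of $y-y^2=z$, so that $1-2y=\sqrt{1-4z}$.  By \eqref{F},
\[ F'_{uu}=\sum_{k\geq 0}\binom{2k}{k}z^k=\frac{1}{1-2y},\qquad F'_{u,u\pm\alpha}=-\sum_{k\geq 1}\binom{2k-1}{k}z^k=\frac{-y}{1-2y}. \]
In the notation of \eqref{refl}, this says that
\[ F'=I-\frac{y}{1-2y}\,e_u\delta. \]

Let $C$ be the affine $y$-line over $\F_p$ with the zeros of $(1-2y)\bar D'(y-y^2)$ removed.  It maps to $Y'$ by $z=y-y^2$.  The points $y=0$ and $y=1$ lie on $C$ and map to $o$.  We regard $\F_p[C]$ as a subring of $\F_p[[z]]$.  By Hensel's lemma there is a unique $\eta\in W_m(\F_p[C])$ that lifts $y$ and satisfies $\eta-\eta^2=\tau(z)$.

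Extend $\tau$ by continuity to a homomorphism $\Z[[z]]\to W_m(\F_p[[z]])$.  It carries the substitution $z\mapsto z^p$ to $\sigma$, and the uniqueness in Hensel's lemma gives $\tau(y)=\eta$.  Applying $\tau$ to $F'(z)=F'(z^p)\cF'(z)$, we find that
\[ T=I-\frac{\eta}{1-2\eta}\,e_u\delta \]
is a solution of \eqref{Lang} over $C$.  It defines a morphism $C\to Y_m$.  At $y=0$ and $y=1$ the values of $\eta$ are $0$ and $1$, so these points map to $(o,I)$ and $(o,s)$.  Since $C$ is connected, $s$ reduces to an element of $G_m$ for every $m$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{P2}$]
We first treat the family of plane cubics through the three coordinate points, where the statement is a form of Igusa's theorem.  Here $A$ consists of $(1,1,1)$ and the permutations of $(2,1,0)$, and $g=1$.

Let $c$ be an integer prime to $p$.  For all large powers $q$ of $p$ there is an ordinary elliptic curve over $\F_q$ with trace of Frobenius $c$ \cite[Theorem~4.1]{W}.  Its unit root is congruent to $c$ mod $q$.  Write the curve as a plane cubic $h=0$, and let $\beta(P_0,P_1,P_2)$ be the coefficient of $x_0x_1x_2$ in $h(x_0P_0+x_1P_1+x_2P_2)$.  This trilinear form is not zero.  Indeed, $\beta(P_0,P_0,P_2)$ is twice a directional derivative of $h$, which settles the case of odd $p$, and for $p=2$ the value of $\beta$ on the standard basis is the Hasse invariant.

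Thus $\beta\cdot\det(P_0,P_1,P_2)$ is a nonzero polynomial, quadratic in each $P_i$.  For large $q$ the cubic has at least seven rational points, and no nonzero quadratic form vanishes at all of them.  So there are three rational points of the cubic at which $\beta\cdot\det\neq 0$.  Taking them as coordinate points, we realize the curve as $X_\lambda$ with $\lambda\in S(\F_q)$.  By \eqref{Frob} its unit root lies in $G$.  Letting $q\to\infty$ gives $c\in G$, hence $G=\Z_p^\times$.

In general, choose $u\in U$ such that $A$ contains the six points $u+\epsilon_i-\epsilon_j$, where $i,j\in\{0,1,2\}$ are distinct.  Any $u$ will do in case (a), and any $u$ with all coordinates at least $2$ will do in case (b).  The form $Q(a)=\sum_{i\leq 2}a_i^2+2\sum_{i\geq 3}a_i^2$ has these six vectors $\epsilon_i-\epsilon_j$ as its set $\Sigma$.  Then $E'$ is the monoid of the cubic family just considered, and by Lemma~\ref{face}, $\det B'=B'_{uu}$ and $\det F'=F'_{uu}$ are the $B$ and $F$ of that family.  Hence $T\mapsto\det T$ is a finite \'etale morphism from the restriction of $Y_m$ to $Y'$ to the cover attached to the cubic family.  It maps the component of $(o,I)$ onto the component of $(o,1)$.  Comparing fibers over $o$ gives $\det G_m=(\Z/p^m)^\times$.
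\end{proof}

\section{The group generated by the reflections}

In this section we assume (a) or (b) and prove Proposition~\ref{P3}.  If both hold, we use (a).  The vectors $\epsilon_i-\epsilon_j$, $i\neq j$, are called {\it roots}.  In case (a), every $u\in U$ and every root $\alpha$ define a segment.  Let $\Delta$ be the $\Z_p$-span of the row vectors $\delta$ of all segments.  It is stable under right multiplication by $\Gamma$.  The entries of a row vector $\psi$ are written $\psi_u$.

\begin{lemma}\label{ann}
The annihilator of $\Delta$ in $(\Q_p/\Z_p)^U$ is $\Phi$.  In case {\rm (a)} it equals $\{c\chi\mid 2c=0\}$.
\end{lemma}

\begin{proof}
A vector $\phi$, extended by $0$ to $A$, lies in the annihilator if and only if
\begin{equation}\label{mid}
\phi(u-\alpha)+\phi(u+\alpha)=2\phi(u)
\end{equation}
for all segments.  The functions \eqref{phi} satisfy \eqref{mid} identically, so $\Phi$ lies in the annihilator.  Conversely, let $\phi$ lie in the annihilator.

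Suppose we are in case (a), and put $w=(d-n,1,\dots,1)$.  Taking $u=w$ and $\alpha=\epsilon_1-\epsilon_2$ gives $2\phi(w)=0$.  Any other $v\in U$ has $v_i\geq 2$ for some $i\geq 1$, and then $\phi(v)=2\phi(v-\alpha)-\phi(v-2\alpha)$ for $\alpha=\epsilon_i-\epsilon_0$.  By descending induction on $v_0$ we get $2\phi=0$.  Hence $\phi(u-\alpha)=\phi(u+\alpha)$ for all $u\in U$ and all roots $\alpha$.  By such moves a point with an even coordinate can be carried out of $U$, and a point with odd coordinates can be carried to $w$.  So $\phi=c\chi$ with $2c=0$.  This lies in $\Phi$, because every point of $A\setminus U$ has a zero coordinate.

Suppose we are in case (b).  In the coordinates $y_i=u_i-1$, $1\leq i\leq n$, the set $U$ is $\{y\in{\mathbb N}^n\mid\sum_i y_i\leq d-n-1\}$.  By \eqref{mid}, the second difference of $\phi$ in each $y_i$ vanishes.  Newton's interpolation formula then gives, on $U$,
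\begin{equation}\label{Newton}
\phi=\sum_{J\subseteq\{1,\dots,n\}}c_J\prod_{i\in J}y_i.
\end{equation}
Let $i,j\in J$ be distinct.  Apply \eqref{mid} with $\alpha=\epsilon_i-\epsilon_j$ at the point whose $y$ is the indicator vector of $J$.  The result is $2\sum_{\{i,j\}\subseteq J'\subseteq J}c_{J'}=0$.  By induction, $2c_J=0$ for $|J|\geq 2$, so the right-hand side of \eqref{Newton} is a function $\tilde\phi$ of the form \eqref{phi}.

It remains to check that $\tilde\phi(a)=0$ for $a\in A\setminus U$.  Since $d>2n$, there is an $a'\in U$ with $a'\equiv a\bmod 2$: take $a'_i\in\{1,2\}$ for $i\geq 1$.  The interval $(a,a']$ contains at least two lattice points, all in $U$.  The first two, $u$ and $u'$, form a segment $(a,u,u')$.  Therefore $\tilde\phi(a)=2\phi(u)-\phi(u')=\phi(a)=0$.
\end{proof}

By Pontryagin duality $\Delta$ is the annihilator of $\Phi$, so
\begin{equation}\label{K}
K=\{\gamma\in\GL_g(\Z_p)\mid\text{every row of $\gamma-I$ lies in $\Delta$}\}.
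\end{equation}
If $d=n+1$, then $\SL_g$ is trivial and Proposition~\ref{P3} is proved.  From now on $d\geq n+2$.

\begin{lemma}\label{sep}
For distinct $u,v\in U$ there is a segment that has $u$ as an end and does not contain $v$.  Its row vector satisfies $\delta_u=1$ and $\delta_v=0$.
\end{lemma}

\begin{proof}
Choose $i$ with $u_i\geq 2$ in case (a) and with $u_i\geq 3$ in case (b).  For each of the $n\geq 2$ roots $\alpha=\epsilon_j-\epsilon_i$, the triple $(u,u+\alpha,u+2\alpha)$ is a segment.  At most one of these contains $v$.
\end{proof}

Call $u\in U$ {\it full\/} if $I+e_u\psi\in\Gamma$ for all $\psi\in\Delta$ with $\psi_u=0$.

\begin{lemma}\label{full}
Every point of $U$ is full.
\end{lemma}

We first deduce Proposition~\ref{P3} from this lemma.  Number the points of $U$ from $1$ to $g$, and let $\gamma\in K\cap\SL_g(\Z_p)$ agree with $I$ in its first $k-1$ rows.  For $j\geq k$ and $\psi\in\Delta$ with $\psi_j=0$, the matrix $I+e_j\psi$ lies in $\Gamma\cap K\cap\SL_g(\Z_p)$.  Multiplying $\gamma$ on the right by it preserves the first $k-1$ rows and adds $\gamma_{kj}\psi$ to row $k$.

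We claim that such operations can make $\gamma_{kk}=1$.  For $k=g$ this already holds, since $\det\gamma=1$.  Let $k<g$.  Some $\gamma_{kj}$ with $j\geq k$ is a unit.  If $\gamma_{kk}$ is the only one, an operation with $j=k$, $\psi_k=0$, and $\psi_{k+1}=1$ (Lemma~\ref{sep}) makes $\gamma_{k,k+1}$ a unit.  So we may assume that $\gamma_{kj}$ is a unit with $j>k$.  Then a suitable multiple of a vector $\psi$ with $\psi_j=0$ and $\psi_k=1$ makes $\gamma_{kk}=1$.

By \eqref{K}, row $k$ is now $e_k^*+\eta$ with $\eta\in\Delta$ and $\eta_k=0$.  Multiplying by $I-e_k\eta$ turns it into $e_k^*$.  By induction on $k$ we reduce $\gamma$ to $I$, which proves Proposition~\ref{P3}.

\begin{proof}[Proof of Lemma $\ref{full}$]
Let $\Psi_u$ be the set of row vectors $\psi$ with $\psi_u=0$ and $I+e_u\psi\in\Gamma$.  It is a closed additive group, hence a $\Z_p$-module.

If $d=n+2$, we are in case (a), and each $u\in U$ has the form $(1,\dots,1)+\epsilon_i$.  The segments centered at $u$ include one with row vector $\delta'=-2e_u^*$ and, for each $v\neq u$, one with row vector $\delta=e_v^*-2e_u^*$.  Since $(I+e_u\delta)(I+e_u\delta')=I+e_ue_v^*$, the point $u$ is full.

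Now let $d\geq n+3$.  We use the following rule:
\begin{equation}\label{rule}
\text{if $I+e_u\psi,\ I+e_v\eta\in\Gamma$, $\psi_v=1$, and $\eta_u=0$, then $\eta\in\Psi_u$.}
\end{equation}
Indeed, $\gamma=I+e_v\eta$ fixes $e_u$, so
\[ \gamma^{-1}(I+e_u\psi)\gamma=I+e_u(\psi+\eta)=(I+e_u\eta)(I+e_u\psi). \]

For $u,v\in U$, write $u\to v$ if $v$ is an end of a segment centered at $u$.  If $u$ and $u+\epsilon_i-\epsilon_j$ lie in $U$, then $u\to u+\epsilon_i-\epsilon_j$ always holds in case (a), and it holds in case (b) if $u_i\geq 2$.  A {\it direct path\/} from $u$ to $v$ is obtained by repeatedly raising by $1$ a coordinate that is smaller than that of $v$ and lowering by $1$ a coordinate that is larger.  It stays in $U$.

Put $U^*=U$ in case (a) and $U^*=\{u\in U\mid\text{all $u_i\geq 2$}\}$ in case (b).  Every step of a direct path that starts in $U^*$ is an arrow.  The bounds on $d$ give $|U^*|\geq\binom{n+2}{2}\geq 6$.

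{\it Step 1: If $u\in U^*$, then $\Psi_u$ contains the row vector of every segment not containing $u$.}  Let $v$ be the center of such a segment, and take a direct path from $u$ to $v$.  Among the segments that define its arrows, only the first two can contain $u$.  The second does so only if the path begins $u\to u+\alpha\to u+2\alpha$.  In that case write $\alpha=\epsilon_i-\epsilon_j$, choose a third index $k$, and replace these two arrows by
\[ u\to u+\epsilon_i-\epsilon_j\to u+\epsilon_i+\epsilon_k-2\epsilon_j\to u+2\epsilon_i-2\epsilon_j. \]
We now have a chain of arrows from $u$ to $v$ in which only the first segment contains $u$.  Start with the reflection of the first segment, and apply \eqref{rule} in turn to the reflections of the later segments and finally to that of the given one.  This shows that each of their row vectors lies in $\Psi_u$.

{\it Step 2: Every $u\in U^*$ is full.}  Let $\delta^0$ be the row vector of a segment with end $u$.  The module $\{\psi\in\Delta\mid\psi_u=0\}$ is spanned by the vectors $\eta=\delta-\delta_u\delta^0$, where $\delta$ runs over the row vectors of all segments.  If $\delta_u=0$, Step 1 applies.  Otherwise the two segments share the point $u$, so together they have at most five points.  Choose $v\in U^*$ outside them.  By Step 1, $\eta\in\Psi_v$.  By Lemma~\ref{sep} and Step 1, $\Psi_u$ contains a vector $\psi$ with $\psi_v=1$.  So $\eta\in\Psi_u$ by \eqref{rule}.  This finishes case (a).

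{\it Step 3: If $v\to u$ and $u$ is full, then $v$ is full.}  The reflection $s$ of the segment that defines the arrow satisfies $se_u=e_u+e_v$.  Choose $\psi\in\Delta$ with $\psi_u=0$ and $\psi_v=1$.  Then $\gamma=(I-e_u\psi)s$ lies in $\Gamma$ and $\gamma e_u=e_v$.  If $\eta\in\Delta$ and $\eta_v=0$, then $\eta\gamma\in\Delta$ and $(\eta\gamma)_u=0$.  Hence $I+e_v\eta=\gamma(I+e_u\eta\gamma)\gamma^{-1}\in\Gamma$.

{\it Step 4: In case {\rm (b)}, a chain of arrows leads from any $v\in U$ into $U^*$.}  We draw two consequences from the existence of a smooth member $f=0$.  First, for each $i$ there is an $a\in A$ with $a_i\geq d-1$, for otherwise the $i$-th coordinate point would be singular.  Second, for each $j$ there is a $b\in A$ with $b_j=0$ and at most three nonzero coordinates.  Otherwise $f$ and all $\partial f/\partial x_i$, $i\neq j$, would vanish on a coordinate line in the hyperplane $x_j=0$, and a zero of $\partial f/\partial x_j$ on that line would be singular.

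Choose $i$ with $v_i\geq 2$, and let $w\in U$ be the point with $w_k=1$ for all $k\neq i$.  A direct path from $v$ to $w$ raises only the $i$-th coordinate, so it is a chain of arrows.  Take $a=(d-1)\epsilon_i+\epsilon_j\in A$ and put $w'=2w-a$.  Then $w'\in U$, and $w-a$ has a coordinate equal to $1$, so $w\to w'$.  If $j=i$, then $w'\in U^*$ and we are done.

If $j\neq i$, then $w'_j=1$ and the other coordinates of $w'$ are at least $2$.  Take $b$ as above for this $j$, and choose $k_0$ with $b_{k_0}\neq 0$.  Let $b'\equiv b\bmod 2$ be the vector of degree $d$ with $b'_k\in\{2,3\}$ for $k\neq k_0$.  At most two of these coordinates equal $3$, so $b'_{k_0}\geq d-2n-2\geq 2$ and $b'\in U^*$.  The point $u=(b+b')/2$ lies in $U$ and has $u_j=1$.  A direct path from $w'$ to $u$ leaves the $j$-th coordinate alone, so it is a chain of arrows.  Finally, $b'-u$ has $j$-th coordinate $1$, so $u\to b'$.

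Steps 2, 3, and 4 prove the lemma in case (b).
\end{proof}

\section{$A$-hypergeometric series}

We return to an arbitrary $A$ containing $U$.  The upper bound for $G$ comes from linear relations among the series \eqref{F}.

\begin{lemma}\label{rel}
For every function $\phi$ of the form \eqref{phi} and every $u\in U$,
\[ \sum_{a\in A}F_{ua}(\Lambda)\phi(a)=\phi(u) \]
as series with coefficients in $\Q_p/\Z_p$.
\end{lemma}

\begin{proof}
Write $f=f_\Lambda=\Lambda_ux^u(1+h)$.  We have $\sum_aF_{ua}=\CT_u(f/f)=1$ and
\[ \sum_a a_iF_{ua}=\CT_u\bigg(\frac{x_i}{f}\frac{\partial f}{\partial x_i}\bigg)=u_i+\CT_u\bigg(x_i\frac{\partial}{\partial x_i}\log(1+h)\bigg)=u_i. \]
This proves the lemma when $\theta=0$.

Now let $p=2$.  For a class $\kappa\in(\Z/2)^{n+1}$, let $f_\kappa$ be the sum of the terms of $f$ with exponent in $\kappa$, and put $V=\sum_{a\in A\cap\kappa}F_{ua}$.  Modulo $2$, the expansion of $1/f^2$ has only even exponents, and the part of $f_\kappa f$ with even exponents in $x$ is $f_\kappa^2$.  Therefore
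\[ V=\CT_u(f_\kappa f/f^2)\equiv\CT_u(f_\kappa^2/f^2)\equiv V^2\pmod 2. \]
Since $\F_2[[E]]$ is a domain, $\bar V$ equals its constant term, which is $1$ if $u\in\kappa$ and $0$ otherwise.  As $\theta$ is one half of a sum of indicator functions of such classes, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{P4}$]
Write a given $\phi\in\Phi$ as $p^{-m}c$ with $c\in\Z^U$.  Since $\phi$ comes from a function that vanishes on $A\setminus U$, Lemma~\ref{rel} gives $Fc\equiv c\pmod{p^m}$.  Hence $\cF c\equiv c\pmod{p^m}$.  By \eqref{Lang}, $Tc=\sigma(Tc)$ on $Y_m$, so $Tc$ is a locally constant function with values in $(\Z/p^m)^U$.  On $Y_m^0$ it equals its value $c$ at $(o,I)$.  Thus $\gamma c\equiv c\pmod{p^m}$ for all $\gamma\in G$.
\end{proof}

For completeness we prove the congruence, implicit in \cite{AS2}, that was quoted in Section~2.

\begin{lemma}\label{modp}
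One has $F(\Lambda)\equiv F(\Lambda^p)B(\Lambda)\pmod p$.
\end{lemma}

\begin{proof}
Modulo $p$ we have $1/f_\Lambda(x)=f_\Lambda(x)^{p-1}/f_{\Lambda^p}(x^p)$.  So only the terms of $\Lambda_vx^vf_\Lambda^{p-1}$ whose exponent in $x$ is divisible by $p$ contribute to $\bar F_{uv}$.  Since $v$ has positive coordinates, these are the terms $\Lambda_vH_{wv}x^{pw}=B_{wv}\Lambda_w^px^{pw}$ with $w\in U$.  Their contribution is $\sum_wF_{uw}(\Lambda^p)B_{wv}$.
\end{proof}

The reductions $\bar F_{uv}$ are thus algebraic functions, and Theorem~\ref{main} gives their Galois group.

\begin{corollary}
Assume {\rm (a)} or {\rm (b)}.  The series $\bar F_{uv}$, $u,v\in U$, generate a Galois extension of $\F_p(\Lambda)$ whose group is the image of $K$ in $\GL_g(\F_p)$.  If $\Phi=0$, each of them has degree exactly $p^g-1$ over $\F_p(\Lambda)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{modp}, $\bar F$ is a point of $Y_1$ with values in the local domain $\F_p[[E]]$.  It specializes to $(o,I)$ and dominates $Y$.  So its entries generate the function field of $Y_1^0$ over that of $Y$, and $G_1$ acts on $\bar F$ by left multiplication.  The group is unchanged by the purely transcendental extension to $\F_p(\Lambda)$.

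If $\Phi=0$, the $\F_p$-linear relations among the entries of a column of $\bar F$ form a proper $\GL_g(\F_p)$-stable subspace, which must be zero.  The conjugates of an entry are then the $p^g-1$ nontrivial linear combinations of the entries of its column, and these are distinct.
\end{proof}

{\bf Remark 1:}  Neither hypothesis in case (b) can simply be dropped.  Take the family $\Lambda_{(1,1,1,1)}x_0x_1x_2x_3+\sum_i\Lambda_{4\epsilon_i}x_i^4$ with $p=3$.  Then $B=1$, so $G_1$ is trivial, whereas $K=\Z_3^\times$.  If instead $A=U$ and $d\geq 2n+4$, then $L_w=\{0\}$ for $w=(d-n,1,\dots,1)$.  So row $w$ of $\cF$, and hence of every element of $G$, is $e_w^*$.  But $K$ contains $I+e_w\delta$ for every segment not containing $w$.  We do not claim that the bound $2n+4$ is the least possible.

{\bf Remark 2:}  For a smooth plane curve, $P_\lambda(1)$ is the number of rational points on the Jacobian.  By Corollary~\ref{equi}, the proportion of smooth plane curves of degree $d$ over $\F_q$ whose Jacobian has a rational point of order $p$ has a limit as $q\to\infty$ through powers of $p$.  The limit is $1$ when $p=2$ and $d$ is odd, as was shown in \cite{CEZ}.  In all other cases it is the proportion of matrices in $\GL_g(\F_p)$ that have $1$ as an eigenvalue.

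\end{document}
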